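# A short proof of the optimal local toll theorem for atomic congestion games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paccagnan, Chandan, Ferguson and Marden showed that the local tolls minimizing the price of anarchy of $n$-player congestion games are given by one linear program per basis cost function. We give a short, self-contained proof of this theorem in full. We try to beat the optimum of the program greedily, and read off a game from the failed attempt. In this game a deviating player sees the same multiset of loads before and after deviating, so no local toll can destroy its bad equilibrium. The proof needs no duality, no formula for the price of anarchy of a given mechanism, and no reduction from nonlinear to linear mechanisms. We also obtain a short proof of the explicit solution for convex costs.

## 1. The theorem

Fix $n\ge1$ and basis functions $b_1,\dots,b_m:\{1,\dots,n\}\to\mathbb R_{\ge0}$, discarding any that is identically zero. No monotonicity or convexity is assumed.

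A *game* has at most $n$ players and a finite set of resources. Resource $e$ has a cost function $\ell_e=\sum_j\alpha_{e,j}b_j$ with all $\alpha_{e,j}\ge0$. If a cost function has several such representations, fix one. Player $i$ chooses an action $a_i$ from a given family of sets of resources. The *load* $|a|_e$ is the number of players using $e$ in the profile $a$.

A *local mechanism* is an arbitrary map $T$ from cost functions to toll functions $\{1,\dots,n\}\to\mathbb R$. Players perceive the resource costs $g_e=\ell_e+T(\ell_e)$. The player costs and the social cost are

$$
C_i(a)=\sum_{e\in a_i}g_e(|a|_e),\qquad 
\mathrm{SC}(a)=\sum_i\sum_{e\in a_i}\ell_e(|a|_e).
$$

A random profile $a$ is a *coarse correlated equilibrium* if $\mathbb E\,C_i(a)\le\mathbb E\,C_i(o_i,a_{-i})$ for every player $i$ and every action $o_i$ of that player. A deterministic one is a *pure Nash equilibrium*.

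The price of anarchy $\mathrm{PoA}(T)$ is the supremum of $\mathrm{SC}(a)/\mathrm{SC}(o)$ over all games, pure Nash equilibria $a$ and profiles $o$. Using coarse correlated equilibria and $\mathbb E\,\mathrm{SC}(a)$ instead gives $\mathrm{PoA}_{\rm cce}(T)\ge \mathrm{PoA}(T)$. We read $0/0$ as $1$, and $p/0$ as $\infty$ for $p>0$.

**The linear program.** A *triple* is a vector $(x,y,z)$ of nonnegative integers with $x+y+z\le n$. Let $\mathcal I$ be the set of nonzero triples with $xyz=0$ or $x+y+z=n$. For a basis function $b$, put $c(u)=u\,b(u)$ and $c(0)=0$. Given $f\in\mathbb R^n$ and $\rho\in\mathbb R$, the *slack* of a triple is

$$
S_{b,f,\rho}(x,y,z)=c(x+z)-\rho\,c(x+y)+y\,f(x+y)-z\,f(x+y+1).
$$

The values $f(0)$ and $f(n+1)$ occur only with coefficient zero. The program is

$$
\mathrm{LP}(b):\qquad \text{maximize }\rho\text{ over }(f,\rho),\quad\text{subject to } S_{b,f,\rho}\ge0\text{ on }\mathcal I .
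$$

The point $(f,\rho)=(0,0)$ is feasible, and a triple $(u,0,0)$ with $b(u)>0$ forces $\rho\le1$. So an optimal solution exists, with value in $[0,1]$.

**Theorem 1.** *Let $(f_j,\rho_j)$ be any optimal solution of $\mathrm{LP}(b_j)$, and let $\rho^*=\min_j\rho_j$. For $\lambda>0$ define*

$$
T_\lambda\Big(\sum_j\alpha_jb_j\Big)=\sum_j\alpha_j(\lambda f_j-b_j).
$$

**(a)** *$\mathrm{PoA}_{\rm cce}(T_\lambda)\le1/\rho^*$.*

**(b)** *There is a single $n$-player game with profiles $a,o$ such that $\mathrm{SC}(a)/\mathrm{SC}(o)\ge1/\rho^*$ and $a$ is a pure Nash equilibrium under every local mechanism.*

**(c)** *If $\rho^*>0$, the tolls of $T_{1/\rho^*}$ are nonnegative.*

*Consequently, for every local mechanism $T$, linear or not,*

$$
\mathrm{PoA}(T_\lambda)=\mathrm{PoA}_{\rm cce}(T_\lambda)=\max_j\frac1{\rho_j}\le\mathrm{PoA}(T).
$$

The last display with $\lambda=1$ is the main theorem of Paccagnan, Chandan, Ferguson and Marden [1, Theorem 1]. Part (c) is their footnote on nonnegative tolls.

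## 2. Previous proofs and what is new

**The known proof.** The proof in [1] has three layers.

1. It imports a theorem of Chandan, Paccagnan and Marden [2], which builds on [3, 4]. That theorem expresses the price of anarchy of each *fixed linear* mechanism as the value of another linear program. Its lower bound uses duality, or an analysis of binding constraints, to build a game whose resources carry real weights that depend on the mechanism.
2. A nonlinear mechanism need not respect these weights. So [1] reduces nonlinear mechanisms to linear ones. This takes strong duality, rational approximation of a dual solution, clearing denominators, and splitting resources into copies.
3. It optimizes the formula of layer 1 over linear mechanisms, by a change of variables and a decoupling of the basis functions.

The recent work of Hill, Collins and Brown [5] also goes through the fixed-mechanism program and its dual.

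**The closest alternative.** Skopalik and Ravindran Vijayalakshmi [6] independently derived local tolls from a related program with two-index constraints. They turn its dual into a scheduling game on identical machines. This game matches their bound up to $\varepsilon$, and its equilibrium persists under all nondecreasing perceived costs. The idea of a lower-bound instance that does not depend on the toll thus appears in their work. Such scheduling games do not give the exact value for a prescribed number of players (see the example in Section 3), so they do not yield Theorem 1.

**What is new.** The contribution is the proof of (b). One greedy pass and one product formula give a game that works against all local mechanisms at once. This replaces the lower bound in layer 1 and all of layers 2 and 3. Statement (b) is also stronger than the lower bound in [1], where the games depend on the mechanism.

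**What is borrowed.** The proof of (a) is the standard smoothness argument [7] in the form used in [2, 3, 4], and (c) is proved as in [1]. Both are included in full. Cyclic arrangements of resources are standard [4, 7]. Recursions for optimal local rules go back at least to Gairing [8]. A greedy recursion appears in [1, Theorem 2], where it solves the program for convex costs after the main theorem has been established. We run it for arbitrary costs and at an infeasible value of $\rho$, in order to prove the main theorem itself.

No result of the cited papers is used below.

## 3. Proof of Theorem 1

Given profiles $a$ and $o$, a resource has *type* $(x,y,z)$ if $x$ players use it in both profiles, $y$ use it only in $a$, and $z$ use it only in $o$. Its load is $x+y$ in $a$ and $x+z$ in $o$. When player $i$ alone switches to $o_i$, the resources in $a_i\cap o_i$ keep their loads. Hence

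$$
C_i(a)-C_i(o_i,a_{-i})=\sum_{e\in a_i\setminus o_i}g_e(|a|_e)-\sum_{e\in o_i\setminus a_i}g_e(|a|_e+1).\tag{1}
$$

### The upper bound: parts (a) and (c)

A feasible solution has nonnegative slack on *all* triples. Indeed, the zero triple has slack $0$. Move any other triple along the line $(x+s,\,y-s,\,z-s)$. The two loads stay fixed, so the slack is affine in $s$. The first and last triples on this line lie in $\mathcal I$, which proves the claim.

Lowering $\rho$ cannot decrease a slack, so $S_{b_j,f_j,\rho^*}\ge0$ on all triples. Now take any game under $T_\lambda$, so that $g_e=\lambda\sum_j\alpha_{e,j}f_j$, and take any profiles $a,o$. Evaluate this slack at the type of $e$, multiply by $\alpha_{e,j}$, and sum over $e$ and $j$. By (1), the result is

$$
0\le \mathrm{SC}(o)-\rho^*\,\mathrm{SC}(a)+\frac1\lambda\sum_i\big[C_i(a)-C_i(o_i,a_{-i})\big].
$$

If $a$ is a coarse correlated equilibrium, the last sum has nonpositive expectation. So $\rho^*\,\mathbb E\,\mathrm{SC}(a)\le\mathrm{SC}(o)$, which is (a).

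The triple $(0,u,0)$ gives $f_j(u)\ge\rho^*b_j(u)$, which is (c).

### The lower bound: part (b)

Let $b$ be a basis function whose program has value $\rho^*$, and fix $r>\rho^*$. Call $x+y$ the *level* of the triple $(x,y,z)$.

**Step 1: try greedily to achieve the value $r$.** We construct $f$, writing $S=S_{b,f,r}$. A constraint of level $u$ with $z\ge1$ is an upper bound on $f(u+1)$ in terms of $f(u)$. Each level $u<n$ has such a constraint, for example $(0,u,1)\in\mathcal I$. For $u=0,\dots,n-1$ in turn, let $f(u+1)$ be the smallest of these upper bounds.

Now all constraints with $z\ge1$ hold, and one of them is tight at each level $u<n$. Since $r>\rho^*$, some constraint fails. It must have $z=0$, and hence some level $k\ge1$. Take this constraint together with a tight one from each lower level. We obtain triples $t_u=(x_u,y_u,z_u)$ of levels $u=0,\dots,k$ with

$$
S(t_u)=0,\ \ z_u\ge1\quad(u<k),\qquad\qquad S(t_k)<0,\ \ z_k=0.
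$$

Also $y_0=0$, because $t_0$ has level $0$.

**Step 2: balance the triples.** Define the nonnegative integers

$$
w_u=z_0\cdots z_{u-1}\cdot y_{u+1}\cdots y_k\qquad(0\le u\le k),\tag{2}
$$

where empty products equal $1$. Then $w_k>0$, and $w_uy_u=w_{u-1}z_{u-1}$ for $1\le u\le k$. Since $y_0=z_k=0$, the following sum telescopes for **every** function $g$:

$$
\sum_{u=0}^k w_u\big[y_u\,g(u)-z_u\,g(u+1)\big]=0.\tag{3}
$$

**Step 3: build the game.** The players are the residues modulo $n$. Player $i$ has the actions $a_i$ and $o_i$, and every resource has cost function $b$.

A *ring* of type $(x,y,z)$ consists of $n$ resources, one for each residue $s$. List the players cyclically, starting from $s$. Put resource $s$ into both actions of the first $x$ players, into only $a_i$ for the next $y$ players, and into only $o_i$ for the next $z$ players. Each resource of the ring then has type $(x,y,z)$. Each player $i$ has $y$ of these resources in $a_i\setminus o_i$ and $z$ of them in $o_i\setminus a_i$.

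The game consists of $w_u$ disjoint rings of type $t_u$, for each $u=0,\dots,k$.

Under any local mechanism $T$, all resources have the same perceived cost $g=b+T(b)$. For each player, the right side of (1) is then exactly the sum (3), which is zero. So $a$ is a pure Nash equilibrium.

Applying (3) again, now with $g=f$, gives

$$
\mathrm{SC}(o)-r\,\mathrm{SC}(a)
=n\sum_{u=0}^k w_u\big[c(x_u+z_u)-r\,c(u)\big]
=n\sum_{u=0}^k w_uS(t_u)
=n\,w_kS(t_k)<0 .
$$

Thus $\mathrm{SC}(a)/\mathrm{SC}(o)>1/r$.

The game depends only on $(t_0,\dots,t_k)$, and there are finitely many such sequences. So one game occurs for values of $r$ arbitrarily close to $\rho^*$, and its ratio is at least $1/\rho^*$. This proves (b) and the theorem. ∎

**Example.** Let $n=2$ and $b(u)=u$. The triples $(0,0,1),(0,1,1),(1,1,0)$ have weights $1,1,1$. They give a game with six resources, $\mathrm{SC}(a)=10$ and $\mathrm{SC}(o)=6$. The point $f=(1,7/5)$, $\rho=3/5$ is feasible, so the optimal price of anarchy is exactly $5/3$. By contrast, every pure equilibrium of a two-player scheduling game on identical machines with this cost is optimal.

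**Remark.** Part (b) uses only that resources with the same cost function receive the same toll function. It therefore also applies to mechanisms that inspect the whole game, provided they have this property.

## 4. The explicit solution for convex costs

This section is not needed for Theorem 1. It shows that the same weights give the explicit solution in [1, Theorem 2], which the authors call the most technical part of their paper. They assume that $b$ is positive, convex and strictly increasing, or more generally that $c$ is strictly convex and $b(n)>b(n-1)$. We need only convexity of $c$. A short concavity argument replaces their case analysis for the monotonicity of $f$.

For $0\le u,v\le n$, the triple with loads $x+y=u$ and $x+z=v$ that has the smallest $x$ is

$$
t(u,v)=\big(\max\{0,u+v-n\},\ \min\{u,n-v\},\ \min\{v,n-u\}\big).
$$

It lies in $\mathcal I$ unless $u=v=0$. The *reduced program* keeps only the constraints of these triples.

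Let $v_0=1$, let $v_1,\dots,v_{n-1}\in\{1,\dots,n\}$, and let $v_n\in\{0,\dots,n\}$. The triples $t_u=t(u,v_u)$ have $y_0=z_n=0$, and $z_u\ge1$ for $u<n$. So their weights (2), with $k=n$, satisfy (3) and $w_n>0$.

**Theorem 2.** *Suppose $c(u)=u\,b(u)$ is convex on $\{0,\dots,n\}$. Put*

$$
\hat\rho=\min_{v_1,\dots,v_n}\frac{\sum_{u=0}^n w_u\,c(v_u)}{\sum_{u=0}^n w_u\,c(u)},
$$

*and define $f(1)=b(1)$ and*

$$
f(u+1)=\min_{1\le v\le n}\frac{c(v)-\hat\rho\,c(u)+\min\{u,n-v\}\,f(u)}{\min\{v,n-u\}}\qquad(1\le u<n).
$$

*Then $f$ is nondecreasing, and $(f,\hat\rho)$ is optimal for both $\mathrm{LP}(b)$ and the reduced program.*

The denominators defining $\hat\rho$ are positive. Indeed, $c$ is convex, nonnegative and not identically zero, with $c(0)=0$, so $c(n)>0$. Dividing numerator and denominator by $w_n$ gives the formula printed in [1].

*Proof.* By (3), for every $(f',\rho)$ and every sequence $(v_u)$ as above,

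$$
\sum_u w_u\,S_{b,f',\rho}(t(u,v_u))=\sum_u w_u\,c(v_u)-\rho\sum_u w_u\,c(u).\tag{4}
$$

So both programs have value at most $\hat\rho$. It remains to show that $f$ is nondecreasing and that $(f,\hat\rho)$ is feasible for $\mathrm{LP}(b)$. Write $\sigma(u,v)=S_{b,f,\hat\rho}(t(u,v))$.

*Constraints with $v\ge1$ or $u=n$.* For $u<n$ and $v\ge1$ we have $\sigma(u,v)\ge0$, with equality at some $v=v_u\ge1$. For $u\ge1$ this is the definition of $f$. For $u=0$ it follows from $c(v)\ge v\,c(1)$, and we take $v_0=1$. Use these $v_u$ and an arbitrary $v_n$ in (4). The left side is $w_n\sigma(n,v_n)$, and the right side is nonnegative by the definition of $\hat\rho$. So $\sigma(n,v)\ge0$ for all $v$.

*Monotonicity.* Suppose $f(u+1)<f(u)=M$ for some $1\le u<n$. Since $f(0)$ and $f(n+1)$ affect no slack, we may set both equal to $M$. Let $p$ be the largest index below $u$ with $f(p)\le M$. Let $q$ be the largest index at most $n$ with $f(q)\le M$. Then $p<u<q$, and $f(s)\le M\le f(s+1)$ for $s\in\{p,q\}$.

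The function

$$
h(s)=c(v_u)-\hat\rho\,c(s)+(s-v_u)M
$$

is concave, because $\hat\rho\ge0$. If $t(s,v_u)=(x,y,z)$, then $y-z=s-v_u$, so

$$
h(s)=\sigma(s,v_u)+y\,\big(M-f(s)\big)+z\,\big(f(s+1)-M\big).
$$

This gives $h(p)\ge0$ and $h(q)\ge0$. At $s=u$ the first two terms vanish and $z\ge1$, so $h(u)<0$. This contradicts concavity.

*The remaining constraints.* We finish as in [1]. For $1\le u<n$,

$$
\sigma(u,0)=\sigma(u,1)+f(u+1)-f(1)\ge0 .
$$

So all reduced constraints hold. Now fix the loads $u$ and $v$. If $u\in\{0,n\}$, then $t(u,v)$ is the only triple with these loads. Otherwise the slack is affine in $x$ with slope $f(u+1)-f(u)\ge0$, so it is smallest at $t(u,v)$. Hence all constraints of $\mathrm{LP}(b)$ hold. ∎
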